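\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The local theory of generalized differences]
{From vertical to nontangential estimates:\\ the local theory of generalized differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a compactly supported measure. We prove that an estimate for the generalized differences $\int f(x+hw)\,d\sigma(w)$, assumed only at the points of a set $E$, forces the corresponding nontangential estimate for the Poisson integral of $f$ almost everywhere on $E$. This holds for every nontrivial measure on the line, with $h$ of both signs, and for every nontrivial radial measure on $\R^d$. A mild condition at the origin is imposed when $f$ is not H\"older continuous. As a consequence, the differentiability theorems of Marcinkiewicz--Zygmund and Stein--Zygmund extend, in the harmonic sense, to all these differences, and the Law of the Iterated Logarithm of Castro, Llorente and Nicolau holds under a pointwise hypothesis. We also obtain a local Fatou theorem for the radial maximal function of any compactly supported radial mollifier, although the same statement is false for the Poisson kernel.
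\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect1}

We first describe the notions of smoothness used below. Let $f\in L^1(\R^d)$ be a real valued Borel function and let $u(x,y)$, $y>0$, be its Poisson integral. For $s>0$, let $\Lambda_s(\R^d)$ be the H\"older--Zygmund class of order $s$. A bounded $f$ belongs to it exactly when $|\nabla^l u|\le Cy^{s-l}$, where $l>s$ is an integer and $\nabla^l u$ collects all the derivatives of order $l$ (\cite[Chapter V]{S}). This description can be localized at a point by means of cones. For a function $g$ on $\R^{d+1}_+$ and $A>0$, put
$$
N_Ag(x,y):=\sup_{|x'-x|\le Ay}|g(x',y)|,
$$
and write $L^q_*:=L^q\big((0,\infty),dy/y\big)$. The condition
\begin{equation}\label{NT}
y^{l-s}N_A(\nabla^l u)(x,y)\in L^q_*\quad\text{for all integers } l>s \text{ and all } A>0
\end{equation}
expresses smoothness of order $s$ at $x$. If $s$ is an integer, we say that $f$ has $s$ derivatives at $x$ {\it in the harmonic sense} when $\nabla^s u$ has a finite nontangential limit at $x$ (compare \cite[Chapter VIII]{S}).

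Let $\sigma$ be a finite signed Borel measure on $\R^d$ with compact support. The {\it generalized differences} of $f$ and their {\it oscillation function} of order $s$ are
$$
\Delta_\sigma f(x,h):=\int_{\R^d}f(x+hw)\,d\sigma(w),\qquad
\Theta^\sigma_\eps f(x):=\int_\eps^1\frac{\Delta_\sigma f(x,h)}{h^s}\,\frac{dh}{h}.
$$
Extending \cite{LlN}, Castro, Llorente and Nicolau proved in \cite{CLN} that if $f\in\Lambda_s(\R^d)$ and the moments of $\sigma$ of order at most $s$ vanish, then
\begin{equation}\label{LIL}
\limsup_{\eps\to0}\frac{|\Theta^\sigma_\eps f(x)|}{\sqrt{\log(1/\eps)\log\log\log(1/\eps)}}<\infty
\end{equation}
for almost every $x$. They also showed that, for $s=1$, the oscillation of a Lipschitz function on the line is bounded at almost every point. Finer properties of the oscillation were found in \cite{MN}. In all these results the smoothness of $f$ is a global hypothesis.

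The classical theorems on differences are local, and in them smoothness is the conclusion. By Khintchine's theorem (\cite{K}), if $f(x+h)-f(x-h)=O(h)$ at each point of a set $E$, then $f$ is differentiable almost everywhere on $E$. Marcinkiewicz and Zygmund (\cite{MZ}) obtained the analogue for Riemann differences of any order, and Ash (\cite{A}) treated general differences with finitely many nodes. Stein and Zygmund (\cite{SZ}) gave criteria of the same kind in terms of square functions. The proofs rest on algebraic identities among differences with different centers, and a general measure provides no such identities.

For a general measure there is also a reason to doubt the result. When $\sigma$ has a smooth density, $\Delta_\sigma f(x,\cdot)$ is an approximate identity or a wavelet transform, observed along a vertical line. We are then asking whether vertical information over $E$ yields nontangential information. For global $L^p$ norms it does, by the work of Fefferman and Stein (\cite{FS}; see also \cite{U}). Locally it fails for the Poisson kernel. Indeed, Kahane and Katznelson (\cite{KK}) constructed analytic functions in the disc with arbitrarily slow growth and with prescribed radial limits almost everywhere. If the prescribed limits are $0$ on half of the circle and $1$ on the other half, Privalov's uniqueness theorem shows that nontangential limits exist only on a null set.

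\

We will show that compactly supported measures do have a local theory, provided all orientations of the measure are used. Let $dO$ be the Haar probability measure on the orthogonal group and define
$$
D_\sigma f(x,h):=\int_{O(d)}\Big|\int_{\R^d}f(x+hOw)\,d\sigma(w)\Big|\,dO,\qquad h>0.
$$
For almost every $x$ this is defined for almost every $h$. The two main cases are the following:
\begin{itemize}
\item[i)] if $d=1$, then $2D_\sigma f(x,h)=|\Delta_\sigma f(x,h)|+|\Delta_\sigma f(x,-h)|$;
\item[ii)] if $\sigma$ is radial, then $D_\sigma f(x,h)=|\Delta_\sigma f(x,h)|$.
\end{itemize}
For $s>0$ and $1\le q\le\infty$, consider the set
$$
E_{s,q}:=\big\{x\in\R^d:\ h^{-s}D_\sigma f(x,h)\in L^q\big((0,1),dh/h\big)\big\}.
$$
We call the pair $(f,\sigma)$ {\it admissible} if $f\in L^1(\R^d)$, the measure $\sigma$ is not concentrated at the origin and, for some $\delta>0$,
\begin{equation}\label{adm}
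\text{either}\quad\int_{w\neq0}|w|^{-\delta}\,d|\sigma|(w)<\infty\qquad\text{or}\qquad f\in\Lambda_\delta(\R^d).
\end{equation}
The first alternative allows an atom at the origin. It holds for all finitely supported measures and for all densities in $L^p$, $p>1$. Our main result is the following.

\begin{thm}\label{main}
Let $(f,\sigma)$ be admissible, $s>0$ and $1\le q\le\infty$. Then \eqref{NT} holds at almost every point of $E_{s,q}$.
\end{thm}

No smoothness, positivity or moment condition is imposed on $\sigma$, and its Fourier and Mellin transforms may have zeros. From Theorem \ref{main} we deduce the differentiability theorems for general measures.

\begin{thm}\label{diff}
Let $(f,\sigma)$ be admissible and let $s$ be a positive integer. Suppose that one of the following holds:
\begin{itemize}
\item[$a)$] $E=E_{s,\infty}$ and some moment of $\sigma$ of order $s$ is not zero;
\item[$b)$] $E=E_{s,2}$.
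\end{itemize}
Then $f$ has $s$ derivatives in the harmonic sense at almost every point of $E$. Moreover, on any bounded measurable part of $E$, the function $f$ agrees with a function of class $C^s(\R^d)$ outside a set of arbitrarily small measure. In particular, $f$ is $s$ times approximately differentiable almost everywhere on $E$.
\end{thm}

For finitely many nodes on the line, the theorems of \cite{MZ} and \cite{A} give more, namely Peano derivatives. Such a conclusion is impossible in general, since an absolutely continuous $\sigma$ does not detect changes of $f$ on null sets. Taking $\sigma=\omega-\delta_0$, where $\omega$ is the rotation invariant probability measure on $\mathbb S^{d-1}$, we find that a bound on the generalized Laplacian alone controls all the second derivatives.

\begin{cor}\label{sphere}
A function $f\in L^1(\R^d)$ is twice approximately differentiable at almost every point $x$ where
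$$
\int_{\mathbb S^{d-1}}[f(x+h\xi)-f(x)]\,d\omega(\xi)=O(h^2),\qquad 0<h<1.
$$
\end{cor}

Smooth densities give a local form of the Fefferman--Stein theorem. Write $\varphi_h=h^{-d}\varphi(\cdot/h)$.

\begin{cor}\label{fatou}
Let $\varphi\in C_c^\infty(\R^d)$ be real, radial and not identically zero, and let $T$ be a compactly supported distribution. The Poisson integral of $T$ has a finite nontangential limit at almost every point $x$ where
$$
\int_0^1|\varphi_h*T(x)|^2\,\frac{dh}{h}<\infty.
$$
If $\int\varphi\neq0$, the same is true at almost every point where $\sup_{0<h<1}|\varphi_h*T(x)|<\infty$.
\end{cor}

Thus every compactly supported radial mollifier has the property that the Poisson kernel lacks. Our last result shows that the cancellation expressed by \eqref{LIL} needs no global smoothness.

\begin{thm}\label{osc}
Let $(f,\sigma)$ be admissible and $s>0$. Assume that $d=1$ or that $\sigma$ is radial. If $s$ is an integer, assume also that the moments of $\sigma$ of order $s$ vanish. Then, for almost every $x\in E_{s,\infty}$:
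\begin{itemize}
\item[$a)$] the estimate \eqref{LIL} holds;
\item[$b)$] as $\eps\to0$, either $\Theta^\sigma_\eps f(x)$ is bounded, or its upper limit is $+\infty$ and its lower limit is $-\infty$;
\item[$c)$] if $s$ is an integer and $f$ has $s$ derivatives at $x$ in the harmonic sense, then $\Theta^\sigma_\eps f(x)$ is bounded.
\end{itemize}
\end{thm}

The rate in $a)$ is attained by the lacunary series considered in \cite{CLN}. Let us check that the rotations in Theorem \ref{main} cannot be omitted in the plane. Take
$$
\sigma=\delta_{e_1}+\delta_{-e_1}+\delta_{e_2}+\delta_{-e_2}-4\delta_0.
$$
For every $j\ge2$, delete from each dyadic subinterval of $[0,1]$ of length $2^{-j}$ the concentric open interval of length $j^{-2}2^{-j}$. The remaining set $K$ has positive measure. Put $f(x)=\big(\dist(x_1,K)\dist(x_2,K)\big)^{1/4}$ on $[0,1]^2$ and $f=0$ elsewhere. If $x\in K\times K$, then $f(x)=0$ and $\Delta_\sigma f(x,h)=0$ for all real $h$, while $u(x,2^{-j})\ge cj^{-5}2^{-j/2}$. Hence \eqref{NT} fails for $s=2$, $q=\infty$, because it would give $u(x,y)=O(y)$. Two questions remain open: whether positive increments suffice for every measure on the line, and whether \eqref{adm} can be dropped.

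\

The proof of Theorem \ref{main} has two steps. In the first one the center $x$ is fixed, and we superpose dilates of $\sigma$. In general a Gaussian kernel cannot be produced in this way, because the relevant Mellin transform has zeros. We show that one can always produce a Gaussian kernel minus an average of much wider ones. The construction reflects the Blaschke and outer factors of the Mellin transform into the opposite half plane. It is close in spirit to the study of the common range of co-analytic Toeplitz operators (\cite{Mc}). The resulting transform of $f$ is entire in $x$, so in the second step its smallness can be propagated from $E$ to the neighborhood of a density point. The loss in this propagation is compensated by the decay of the heat kernel. A similar balance drives the observability estimates for the heat equation in \cite{LR} and \cite{AEWZ}. The weight that makes our absorption argument legitimate is borrowed from \cite{FS}. The comparison of weighted vertical averages with Bloch functions, used for Theorem \ref{osc}, appears for instance in \cite{Mo}, where a growth estimate in a Lipschitz domain is assumed from the start.

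\

Section \ref{sect2} collects the auxiliary lemmas, including the first step just described. Section \ref{sect3} carries out the second step and proves Theorem \ref{main}. Theorems \ref{diff} and \ref{osc} and Corollary \ref{fatou} are proved in Section \ref{sect4}.

\

{\bf Notation}. We write $|E|$ for Lebesgue measure, $\cM$ for the Hardy--Littlewood maximal operator, $\cL$ for the Laplacian of $\R^d$ and $\|\cdot\|_q$ for the norm of $L^q_*$. Operators $P(\partial)$ act on the variable $x$. The heat kernel is $G_\tau(z):=(4\pi\tau)^{-d/2}e^{-z\cdot z/4\tau}$, for $z\in\Cx^d$ and $\re\tau>0$, and
\begin{equation}\label{subord}
u(x,y)=\frac1{2\sqrt\pi}\int_0^\infty\Big(\frac{y^2}{\tau}\Big)^{1/2}e^{-y^2/4\tau}\,(G_\tau*f)(x)\,\frac{d\tau}{\tau}.
\end{equation}
For a measure $\mu$ on $(0,\infty)$ we put
$$
\mu\star a(t):=\int a(tr)\,d\mu(r),\qquad\widetilde\mu(\lambda):=\int r^\lambda\,d\mu(r).
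$$
In these formulas a function $g$ stands for the measure $g(r)\,dr/r$. After a dilation, we may and will assume that $\sigma$ is supported in the closed unit ball.

\section{Auxiliary Results}\label{sect2}

We start with the known facts on boundary behavior that will be used. For a harmonic function $g$ on $\R^{d+1}_+$, its truncated area function is given by
$$
Sg(x,\eps)^2:=\int_\eps^1\int_{|x'-x|<2y}|\nabla g(x',y)|^2y^{1-d}\,dx'\,dy.
$$

\begin{lem}\label{known}
Let $g,g_1,\dots,g_J$ be real harmonic functions on $\R^{d+1}_+$.
\begin{itemize}
\item[$a)$] For almost every $x$, the following are equivalent: $g$ has a finite nontangential limit at $x$; $g$ is bounded below in a truncated cone with vertex $x$; $Sg(x,0)<\infty$.
\item[$b)$] Suppose that $\partial_y^rg=\sum_jR_j(\partial)g_j$, where the $R_j$ are homogeneous polynomials of degree $r$. Then $g$ has a finite nontangential limit at almost every point where all the $g_j$ have one.
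\item[$c)$] At almost every point where $Sg(x,0)=\infty$,
$$
\limsup_{\eps\to0}\frac{|g(x,\eps)|}{Sg(x,\eps/2)\sqrt{\log\log Sg(x,\eps/2)}}\le C(d).
$$
\end{itemize}
\end{lem}

\begin{proof}
Part $a)$ combines theorems of Calder\'on, Stein and Carleson; see \cite[Chapter VII]{S} and \cite{C}. Part $b)$ is Stein's theorem on conjugate functions; see \cite{S1} or \cite[Chapter VII, \S2]{S}. Part $c)$ is due to Ba\~nuelos, Kleme\v s and Moore (\cite{BKM}).
\end{proof}

For $\beta>0$, let $\cN^q_\beta(x)$ be the class of harmonic functions $g$ on $\R^{d+1}_+$ such that $y^\beta N_Ag(x,y)\in L^q_*$ for every $A>0$.

\begin{lem}\label{cones}
Let $\beta>0$, $1\le q\le\infty$ and let $g$ be harmonic on $\R^{d+1}_+$.
\begin{itemize}
\item[$a)$] If $g\in\cN^q_\beta(x)$, then its first derivatives belong to $\cN^q_{\beta+1}(x)$.
\item[$b)$] If $\partial_yg\in\cN^q_{\beta+1}(x)$ and $g(x',y)\to0$ as $y\to\infty$ for each $x'$, then $g\in\cN^q_\beta(x)$.
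\end{itemize}
\end{lem}

\begin{proof}
Interior estimates and integration along vertical lines give, respectively,
$$
yN_A(\nabla g)(x,y)\le C\int_{y/2}^{2y}N_{2A+1}g(x,t)\,\frac{dt}{t},\qquad
N_Ag(x,y)\le\int_y^\infty N_A(\partial_yg)(x,t)\,dt.
$$
Both statements follow from Young's inequality on the multiplicative group $(0,\infty)$.
\end{proof}

The next lemma is a form of the two constants theorem.

\begin{lem}\label{small}
For each $0<\eta<1$ there is $c=c(d,\eta)>0$ with the following property. Let $x\in\R^d$ and $0<m<M$. Let $\Phi$ be holomorphic and bounded by $M$ in $\{z\in\Cx^d:|z-x|<r\}$. If
$$
\big|\{x'\in\R^d:\ |x'-x|<r,\ |\Phi(x')|>m\}\big|\le cr^d,
$$
then $|\Phi(x)|\le m^{1-\eta}M^\eta$.
\end{lem}

\begin{proof}
Assume $x=0$ and $r=1$. By polar coordinates there is a unit vector $e\in\R^d$ such that the set of $t\in(-1,1)$ with $|\Phi(te)|>m$ has length at most $\ell:=C(d)c^{1/d}$. The function $\psi(\zeta):=\log^+(|\Phi(\zeta e)|/m)/\log(M/m)$ is subharmonic in the unit disc and $0\le\psi\le1$. Estimating harmonic measure in the two half discs we get
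$$
\psi(\zeta)\le\min\Big(1,\ C|\im\zeta|+\frac{\ell}{|\im\zeta|}\Big),\qquad|\zeta|\le1/2.
$$
The mean of the right hand side over the circle $|\zeta|=\sqrt\ell$ tends to zero with $\ell$. So $\psi(0)\le\eta$ when $c$ is small.
\end{proof}

We now reduce the differences at a fixed center to a convolution in one variable. Let $\cH_k$ be the space of real homogeneous harmonic polynomials of degree $k$, with the inner product of $L^2(\omega)$. When $d=1$, only $k=0,1$ occur. For $Y\in\cH_k$, let $\rho_Y$ be the measure on $(0,1]$ defined by
$$
\int\phi\,d\rho_Y=\int_{w\ne0}\phi(|w|)\,Y(w/|w|)\,d\sigma(w).
$$
The functions $\phi(|w|)Y(w/|w|)$ with $\phi\in C_c(0,\infty)$ span a dense subspace of $C_0(\R^d\setminus\{0\})$. Hence some $\rho_Y$ is not zero, unless $\sigma$ is concentrated at the origin. For $P\in\cH_k$, put
$$
\Delta^{P,Y}f(x,h):=\dim\cH_k\int_{O(d)}\langle P\circ O,Y\rangle\int_{\R^d}f(x+hOw)\,d\sigma(w)\,dO,
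$$
so that $|\Delta^{P,Y}f|\le CD_\sigma f$. Given $s$ and $k$, we fix an integer $n\ge s+1$ such that $n-k$ is positive and even, and we write
$$
Q(\partial):=\cL^{(n-k)/2}P(\partial).
$$

\begin{lem}\label{radial}
Let $f\in L^1(\R^d)$ and $\cM f(x)<\infty$. Let $a(t)$ be either $t^nQ(\partial)(G_{t^2}*f)(x)$ or $t^nQ(\partial)u(x,t)$. In each case there is a function $\gamma$, depending only on $d$, $k$ and $n$, such that $|\gamma(r)|\le C\min(|r|,|r|^{-n-1})$ and
\begin{equation}\label{conv}
\rho_Y\star a(t)=\int_0^\infty\Delta^{P,Y}f(x,h)\,\gamma(h/t)\,\frac{dh}{h},\qquad t>0.
\end{equation}
Moreover:
\begin{itemize}
\item[$a)$] $\int_1^\infty h^{-s}|\Delta^{P,Y}f(x,h)|\,dh/h<\infty$.
\item[$b)$] In the first case, $a$ is holomorphic and bounded in the sector $|\arg t|\le\pi/6$. The identity \eqref{conv} and the bound on $\gamma$ hold in this sector.
\item[$c)$] For $0<\lambda<n$, we have $\widetilde\gamma(\lambda)=0$ if and only if $\lambda-k$ is a nonnegative even integer. These zeros are simple.
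\end{itemize}
\end{lem}

\begin{proof}
Put $m(r):=\int f(x+r\xi)P(\xi)\,d\omega(\xi)$. Then
\begin{equation}\label{mbound}
\int_R^{2R}|m(r)|\,\frac{dr}{r}\le C\cM f(x),\qquad R>0,
\end{equation}
and the same is true with $|f|$ and $|P|$ in place of $f$ and $P$. This justifies the uses of Fubini's theorem below. Schur's orthogonality relations for the representations $\cH_k$ of $O(d)$ give
$$
\dim\cH_k\int_{O(d)}\langle P\circ O,Y\rangle F(O\xi)\,dO=Y(\xi)\langle F,P\rangle
$$
for $\xi\in\mathbb S^{d-1}$, first for spherical harmonics $F$ and then for all $F\in L^1(\omega)$. Therefore
\begin{equation}\label{schur}
\Delta^{P,Y}f(x,h)=\rho_Y\star m(h)+c_0f(x),
\end{equation}
where the constant $c_0$ comes from the atom at the origin and vanishes if $k>0$. Together with \eqref{mbound}, this proves $a)$.

If $\Phi$ is a smooth radial function, then $Q(\partial)\Phi$ is the product of $P$ and a radial function that does not depend on $P$. Apply this to the heat and Poisson kernels. In polar coordinates we obtain
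\begin{equation}\label{am}
a(t)=\int_0^\infty m(r)\,\gamma(r/t)\,\frac{dr}{r}.
\end{equation}
In the first case $\gamma(r)$ is $r^de^{-r^2/4}$ times a polynomial, and in the second $|\gamma(r)|\le Cr^d(1+r)^{-d-1-n}$. If $k=0$, then $\int\gamma\,dr/r=0$ because $Q(\partial)\Phi$ has mean zero. Now \eqref{conv} and $b)$ follow from \eqref{mbound}, \eqref{schur} and \eqref{am}.

To prove $c)$, use \eqref{am} with $x=0$, $t=1$, $\langle P,P\rangle=1$ and the function $f_\lambda(w)=|w|^{\lambda-k}P(w)$, the derivatives being taken on the kernel. The right hand side is $\widetilde\gamma(\lambda)$. Since $P(\partial)G_\tau=(-2\tau)^{-k}PG_\tau$, we have $(P(\partial)G_\tau)*f_\lambda(0)=c(\lambda)\tau^{(\lambda-k)/2}$, with $c$ smooth and positive. The heat equation then gives
$$
(Q(\partial)G_\tau)*f_\lambda(0)=c(\lambda)\,\tau^{(\lambda-n)/2}\prod_{0\le j<(n-k)/2}\Big(\frac{\lambda-k}{2}-j\Big).
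$$
This settles the first case. By \eqref{subord}, passing to the Poisson kernel only introduces another smooth positive factor.
\end{proof}

The following lemma is the first step of the proof of Theorem \ref{main}. Although $\rho\star a(t)$ involves $a$ at all the scales below $t$, it determines $a$ up to an average of values at much larger scales.

\begin{lem}\label{reflect}
Let $\rho\ne0$ be a finite signed measure on $(0,1]$ with $\int r^{-\delta}d|\rho|<\infty$ for some $0<\delta\le1$. Let $0\le s<n$ and $R>1$ be real numbers. Put $\alpha:=1/(n+3)$ and
$$
a^\sharp(t):=\tfrac12\big(a(te^{i\alpha})+a(te^{-i\alpha})\big).
$$
There are functions $g_1$, $g_2$ on $(0,\infty)$ with the following properties:
\begin{itemize}
\item[$a)$] $g_1=0$ on $(0,R)$, $r^ng_1\in L^1_*$ and $\cos(n\alpha)\,\widetilde g_1(n)\ne1$;
\item[$b)$] $(1+r^s)g_2\in L^1_*$;
\item[$c)$] every bounded holomorphic function $a$ in the sector $|\arg t|<\pi/6$ satisfies
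$$
a(t)-g_1\star a^\sharp(t)=g_2\star(\rho\star a)^\sharp(t),\qquad t>0.
$$
\end{itemize}
\end{lem}

\begin{proof}
The function $\widetilde\rho$ is holomorphic, bounded and not identically zero in $\re\lambda>-\delta$. We may assume that $|\widetilde\rho|\le1$ there. Put $N:=2n+2$ and consider the strips
$$
\Sigma:=\{-\delta/4\le\re\lambda\le(s+n)/2\},\qquad\Sigma':=\{-\delta/2<\re\lambda<n\}.
$$

\underline{Step 1: reflection}. We construct a holomorphic function $K$ in $\re\lambda<N$, with no zeros outside $\Sigma'$, such that $|K|\le1$, the quotient $K/\widetilde\rho$ is holomorphic in $\Sigma'$, and
\begin{equation}\label{Kbound}
|K(\lambda)|\le\frac{C}{1+|\lambda|^2}\quad(\re\lambda<N),\qquad
\Big|\frac{K(\lambda)}{\widetilde\rho(\lambda)}\Big|\le\frac{C}{1+|\lambda|^2}\quad(\lambda\in\Sigma).
\end{equation}
Let $\lambda_j$ be the zeros of $\widetilde\rho$ in $\Sigma'$, counted with multiplicity. The Blaschke condition in $\re\lambda>-\delta$ gives $\sum(1+|\lambda_j|^2)^{-1}<\infty$. So we can form the Blaschke products $B_0$ and $B_1$ with these zeros for the half planes $\re\lambda>-\delta$ and $\re\lambda<N$, respectively:
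$$
|B_0(\lambda)|=\prod_j\frac{|\lambda-\lambda_j|}{|\lambda+\bar\lambda_j+2\delta|},\qquad
|B_1(\lambda)|=\prod_j\frac{|\lambda-\lambda_j|}{|\lambda+\bar\lambda_j-2N|}.
$$
Comparing the denominators we see that $|B_1|\le|B_0|$ on $\Sigma$.

The function $H:=-\log|\widetilde\rho/B_0|$ is nonnegative and harmonic in $\Sigma'$. By Harnack's inequality,
$$
H(\lambda)\le C\int_{|\eta-\im\lambda|\le1}H(i\eta)\,d\eta,\qquad\lambda\in\Sigma.
$$
Since $\widetilde\rho/B_0$ is bounded in the right half plane and not identically zero, we have $\int H(i\eta)(1+\eta^2)^{-1}d\eta<\infty$. Hence there is an outer function $\Omega$ in $\re\lambda<N$ with $\log|\Omega(N+i\eta)|=-C'H(i\eta)$. For $\lambda\in\Sigma$, the Poisson kernel of this half plane is bounded below by a positive constant on $|\eta-\im\lambda|\le1$. If $C'$ is large, it follows that $|\Omega|\le e^{-H}$ on $\Sigma$, and so $|B_1\Omega|\le|\widetilde\rho|$ there. The function $K:=(N+1-\lambda)^{-2}B_1\Omega$ has the required properties.

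\

\underline{Step 2: a Bezout identity}. The function $-\log|K|$ is positive and harmonic in $\re\lambda<-\delta/2$. By its Herglotz representation, there is $c\ge0$ such that
$$
-\log|K(\lambda)|=c|\re\lambda|+o(|\lambda|)
$$
as $\lambda\to\infty$ nontangentially in this half plane. Choose $0<\eps<1$ with $\eps(c+\log R)<\alpha/2$. Let $\Gamma$ be the curve $\re\lambda=-\delta-\eps|\im\lambda|$, oriented upwards. The zeros of $\cos\alpha\lambda$ are real and have modulus greater than $n+3$. Hence
$$
\psi(\lambda):=\frac{R^{-\lambda}}{K(\lambda)\cos\alpha\lambda}
$$
is holomorphic and $O(e^{-\alpha|\im\lambda|/4})$ in the closed region between the translates $\Gamma\pm\delta/4$. Define
$$
\phi_\pm(\lambda):=c_1+\frac1{2\pi i}\int_{\Gamma\pm\delta/4}\frac{\psi(\zeta)}{\zeta-\lambda}\,d\zeta,
$$
where the constant $c_1$ is chosen so that $\phi_-(n)\ne0$. The function $\phi_+$ is holomorphic and bounded on $\Gamma$ and to its left, while $\phi_-$ is holomorphic and bounded on $\Gamma$ and to its right. Near $\Gamma$, Cauchy's formula gives $\phi_+-\phi_-=\psi$. Consequently
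$$
M_1(\lambda):=\begin{cases}R^\lambda K(\lambda)\phi_+(\lambda)&\text{to the left of }\Gamma,\\[1mm]
(\cos\alpha\lambda)^{-1}+R^\lambda K(\lambda)\phi_-(\lambda)&\text{to the right of }\Gamma,\end{cases}
$$
defines a holomorphic function for $\re\lambda\le n+1$. By \eqref{Kbound} and the choice of $\eps$,
\begin{equation}\label{M1}
|M_1(\lambda)|\le\frac{CR^{\re\lambda}}{1+|\lambda|^2},\qquad\re\lambda\le n+1.
\end{equation}
Also $\cos(n\alpha)M_1(n)\ne1$, because $K(n)\phi_-(n)\ne0$. On $\Sigma$, which lies to the right of $\Gamma$, put $M_2:=-R^\lambda\phi_-K/\widetilde\rho$. Then $|M_2(\lambda)|\le C(1+|\lambda|^2)^{-1}$ and
\begin{equation}\label{bezout}
\frac1{\cos\alpha\lambda}=M_1(\lambda)+\widetilde\rho(\lambda)M_2(\lambda),\qquad\lambda\in\Sigma.
\end{equation}

\underline{Step 3: inversion}. Let
$$
g_j(r):=\frac1{2\pi}\int_\R M_j(\beta+i\eta)\,r^{-\beta-i\eta}\,d\eta,\qquad j=1,2.
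$$
The integral does not depend on $\beta$, provided $\beta\le n+1$ for $j=1$ and $\beta\in\Sigma$ for $j=2$. By \eqref{M1}, $|g_1(r)|\le C(R/r)^\beta$ uniformly in $\beta\le n+1$. Letting $\beta\to-\infty$ we get $g_1=0$ on $(0,R)$. Taking $\beta=n+1$ we get $r^ng_1\in L^1_*$. Fourier inversion now gives $\widetilde g_1=M_1$ for $\re\lambda\le n$, which proves $a)$. In the same way $|g_2(r)|\le C\min(r^{\delta/4},r^{-(s+n)/2})$. This proves $b)$ and shows that $\widetilde g_2=M_2$ on the imaginary axis.

The Poisson formula for the sector $|\arg t|\le\alpha$ reads $a(t)=p\star a^\sharp(t)$ for $t>0$, where
$$
p(r)=\Big(2\alpha\cosh\frac{\pi\log r}{2\alpha}\Big)^{-1},\qquad\widetilde p(\lambda)=\frac1{\cos\alpha\lambda}.
$$
By \eqref{bezout} on the imaginary axis, $p-g_1$ is the multiplicative convolution of $g_2$ and $\rho$. Since $a^\sharp$ is bounded, $c)$ follows from Fubini's theorem.
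\end{proof}

\section{Reduction to the heat equation and proof of Theorem \ref{main}}\label{sect3}

The next lemma turns vertical estimates into estimates valid for all centers, with a Gaussian weight. The case $\kappa=0$ is allowed, and it already separates the heat kernel from the Poisson kernel.

\begin{lem}\label{heat}
Let $f\in L^1(\R^d)$, let $Q$ be a homogeneous polynomial of degree $n$ and put $v(x,\tau):=Q(\partial)(G_\tau*f)(x)$. Let $0<b<\nu:=(n+d)/2$ and $1\le q\le\infty$. Let $\kappa$ be a finite complex measure on $\{w\in\Cx:|w|\ge32,\ |\arg w|\le\pi/4\}$ with $\kappa(\Cx)\ne1$, and define
$$
U(x,\tau):=v(x,\tau)-\int v(x,w\tau)\,d\kappa(w),\qquad\tau>0.
$$
Suppose that $\tau^bU(x,\tau)\in L^q_*$ for every $x$ in a measurable set $E$. Then, for almost every $x_0\in E$ and every $\theta>0$,
\begin{equation}\label{gauss}
\tau^b\sup_{x\in\R^d}e^{-\theta|x-x_0|^2/\tau}|v(x,\tau)|\in L^q_*.
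\end{equation}
\end{lem}

\begin{proof}
Since $f\in L^1(\R^d)$, we have
\begin{equation}\label{apriori}
|v(x,\zeta)|\le C|\zeta|^{-\nu},\qquad x\in\R^d,\ |\arg\zeta|\le\pi/4.
\end{equation}
Splitting $E$ into countably many pieces, we may assume that it is bounded and that the norms $\|\tau^bU(x,\tau)\|_q$ are uniformly bounded on $E$. Put
$$
\phi(x_0,\tau):=\tau^b\Big[\cM\big(\mathbf 1_E|U(\cdot,\tau)|^{1/2}\big)(x_0)\Big]^2+\min(\tau,\tau^{b-\nu}).
$$
The boundedness of $\cM$ on $L^{2q}(\R^d)$ and Fubini's theorem show that $\phi(x_0,\cdot)\in L^q_*$ for almost every $x_0$. Fix such a point which is also a density point of $E$. Assume that $x_0=0$ and write $\phi(\tau)=\phi(0,\tau)$. It is enough to consider $\theta\le10^{-4}$.

For $0<\tau_0<1$, define
$$
W(\tau):=\tau^b\min(1,\tau/\tau_0)^{\nu+1},\qquad V(\tau):=W(\tau)\sup_{x\in\R^d}e^{-\theta|x|^2/\tau}|v(x,\tau)|,
$$
$$
V^*(\tau):=V(\tau/4)+\int V(|w|\tau/4)\,d|\kappa|(w).
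$$
The weight $W$ is increasing and $W(c\tau)\ge c^{b+\nu+1}W(\tau)$ for $0<c\le1$. By \eqref{apriori}, $V$ is bounded and $\|V\|_q<\infty$. Also $\|V^*\|_q\le C\|V\|_q$. We will bound $\|V\|_q$ uniformly in $\tau_0$, and \eqref{gauss} will follow by letting $\tau_0\to0$. None of the constants below depends on $\tau_0$.

\

\underline{Step 1: complex points and times}. Let $|\arg\zeta|\le\pi/4$ and $|\zeta|/8\le\tau'\le|\zeta|/2$. Then $\re(\zeta-\tau')\ge|\zeta|/5$ and $|\zeta-\tau'|\le|\zeta|$. Hence, for $z\in\Cx^d$ and $x'\in\R^d$,
$$
|G_{\zeta-\tau'}(z-x')|\le C|\zeta|^{-d/2}\exp\Big(-\frac{|\re z-x'|^2}{40|\zeta|}+\frac{C|\im z|^2}{|\zeta|}\Big).
$$
We have $v(\cdot,\zeta)=G_{\zeta-\tau'}*v(\cdot,\tau')$ and $|x'|^2/\tau'\le16(|\re z|^2+|\re z-x'|^2)/|\zeta|$. It follows that
\begin{equation}\label{complex}
W(|\zeta|)\,|v(z,\zeta)|\le CV(\tau')\exp\Big(\frac{16\theta|\re z|^2+C|\im z|^2}{|\zeta|}\Big).
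\end{equation}
In particular $U(\cdot,\tau)$ is entire and, since $|w|\ge32$ on the support of $\kappa$,
\begin{align}
W(\tau)|U(z,\tau)|&\le CV^*(\tau)\,e^{C|z|^2/\tau},&&z\in\Cx^d,\label{Ucomplex}\\
W(\tau)|v(x,\tau)-U(x,\tau)|&\le CV^*(\tau)\,e^{\theta|x|^2/2\tau},&&x\in\R^d.\label{tail}
\end{align}

\underline{Step 2: propagation of smallness}. Put $\Psi:=\phi+(\phi V^*)^{1/2}$. We claim that for every $\eps>0$,
\begin{equation}\label{Usmall}
W(\tau)|U(x,\tau)|\le C_\eps\Psi(\tau)\,e^{\eps|x|^2/\tau},\qquad x\in\R^d,\ \tau>0.
\end{equation}
Let $0<\eta\le1/2$, let $c(d,\eta)$ be given by Lemma \ref{small} and write $r:=|x|+\sqrt\tau$. As the origin is a density point, there is $r_0>0$ such that $|B(0,2r)\setminus E|\le c(d,\eta)r^d/2$ when $r\le r_0$. By Chebyshev's inequality and the definition of $\phi$, there is $C_\eta$ such that
$$
\big|\{x'\in E\cap B(0,2r):\ \tau^b|U(x',\tau)|>C_\eta\phi(\tau)\}\big|\le c(d,\eta)r^d/2.
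$$
Suppose that $r\le r_0$. Since $B(x,r)\subset B(0,2r)$ and $W(\tau)\le\tau^b$, Lemma \ref{small} and \eqref{Ucomplex} give
\begin{align*}
W(\tau)|U(x,\tau)|&\le\big(C_\eta\phi(\tau)\big)^{1-\eta}\big(2C_\eta\phi(\tau)+CV^*(\tau)e^{Cr^2/\tau}\big)^\eta\\
&\le C_\eta'\,\phi(\tau)^{1/2}\big(\phi(\tau)+V^*(\tau)\big)^{1/2}e^{2C\eta|x|^2/\tau}.
\end{align*}
Here $C$ does not depend on $\eta$, so we can choose $\eta$ with $2C\eta\le\eps$, and \eqref{Usmall} follows. If $r>r_0$, then either $\tau\ge r_0^2/4$ or $|x|\ge r_0/2$. In both cases \eqref{apriori} gives
$$
\tau^b|U(x,\tau)|\le C\tau^{b-\nu}\le C_\eps\min(\tau,\tau^{b-\nu})\,e^{\eps|x|^2/\tau},
$$
and the claim is proved.

\

\underline{Step 3: the region $|x|^2\ge A\tau$}. Let $V_1(\tau)$ and $V_2(\tau)$ be defined as $V(\tau)$, with the supremum restricted to $|x|^2\ge A\tau$ and to $|x|^2\le A\tau$, respectively. By \eqref{tail} and \eqref{Usmall} with $\eps=\theta$,
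$$
V_1(\tau)\le C\Psi(\tau)+Ce^{-\theta A/2}V^*(\tau).
$$
We fix $A$ so large that
\begin{equation}\label{V1}
\|V_1\|_q\le C\|\Psi\|_q+\tfrac14\|V\|_q.
\end{equation}

\underline{Step 4: the region $|x|^2\le A\tau$}. Let $\kappa_0:=\delta_1-\kappa$, so that $\kappa_0(\Cx)\ne0$. For $0<c<1$, the semigroup property gives
\begin{equation}\label{semigroup}
\kappa_0(\Cx)\,v(x,\tau)=\big(G_\tau*U(\cdot,c\tau)\big)(x)-\int\big[v(x,(1+cw)\tau)-v(x,\tau)\big]\,d\kappa_0(w).
\end{equation}
If $|x|^2\le A\tau$ and $|\arg\zeta|\le\pi/4$, then
$$
W(\tau)\,|v(x,(1+\zeta)\tau)-v(x,\tau)|\le C_A\min(1,|\zeta|)\big(V(\tau/4)+V(|1+\zeta|\tau/4)\big).
$$
For $|\zeta|\ge1/2$ this follows by applying \eqref{complex} to each term. For $|\zeta|<1/2$ it follows from Schwarz's lemma, since \eqref{complex} with $\tau'=\tau/4$ bounds the left hand side by $C_AV(\tau/4)$ on the whole disc $|\zeta|\le1/2$. On the other hand, \eqref{Usmall} with $\eps=c/16$ gives
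$$
W(\tau)\big|\big(G_\tau*U(\cdot,c\tau)\big)(x)\big|\le C_c\Psi(c\tau)\int_{\R^d}G_\tau(x-x')e^{|x'|^2/16\tau}dx'\le C_{A,c}\Psi(c\tau).
$$
Inserting both estimates in \eqref{semigroup} and using Minkowski's inequality, we get
$$
|\kappa_0(\Cx)|\,\|V_2\|_q\le C_{A,c}\|\Psi\|_q+2C_A\|V\|_q\int\min(1,c|w|)\,d|\kappa_0|(w).
$$
The last integral tends to zero with $c$. We fix $c$ so small that
\begin{equation}\label{V2}
\|V_2\|_q\le C\|\Psi\|_q+\tfrac14\|V\|_q.
\end{equation}

Finally, \eqref{V1}, \eqref{V2} and the Cauchy--Schwarz inequality give
$$
\|V\|_q\le\tfrac12\|V\|_q+C\|\phi\|_q+C\|\phi\|_q^{1/2}\|V\|_q^{1/2}.
$$
As $\|V\|_q$ is finite, we conclude that $\|V\|_q\le C\|\phi\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $k$ and $Y\in\cH_k$ with $\rho:=\rho_Y\ne0$, and take $n$ as in Section \ref{sect2}. Fix $P\in\cH_k$, let $Q$ be the associated polynomial and put $v(x,\tau):=Q(\partial)(G_\tau*f)(x)$. Let $x\in E_{s,q}$ satisfy $\cM f(x)<\infty$, and write $a(t):=t^nv(x,t^2)$. By Lemma \ref{radial}, for $t>0$ and $|\alpha|\le\pi/6$,
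$$
t^{-s}|\rho\star a(te^{i\alpha})|\le C\int_0^\infty\frac{|\Delta^{P,Y}f(x,h)|}{h^s}\min\Big(\frac ht,\frac th\Big)\frac{dh}{h}.
$$
The function $h^{-s}\Delta^{P,Y}f(x,h)$ is in $L^q_*$ on $(0,1)$ and in $L^1_*$ on $(1,\infty)$. So Young's inequality gives
\begin{equation}\label{vertical}
t^{-s}\rho\star a(te^{i\alpha})\in L^q_*.
\end{equation}

Assume first that $\sigma$ satisfies the integral condition in \eqref{adm}. Apply Lemma \ref{reflect} with $R=6$ and define $\kappa$ by
$$
\int F\,d\kappa:=\frac12\sum_\pm e^{\pm in\alpha}\int_6^\infty F(r^2e^{\pm2i\alpha})\,r^ng_1(r)\,\frac{dr}{r}.
$$
This measure does not depend on $x$. It satisfies the hypotheses of Lemma \ref{heat}, since $2\alpha<\pi/4$ and $\kappa(\Cx)=\cos(n\alpha)\widetilde g_1(n)\ne1$. Part $c)$ of Lemma \ref{reflect} says that
$$
t^nU(x,t^2)=g_2\star(\rho\star a)^\sharp(t).
$$
Since $r^sg_2\in L^1_*$, we deduce from \eqref{vertical} that $\tau^bU(x,\tau)\in L^q_*$, where $b:=(n-s)/2$.

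If instead $f\in\Lambda_\delta(\R^d)$, we may assume that $\delta<\min(s,1)$. Since $Q(\partial)G_\tau$ has mean zero, $t^{-\delta}a(t)$ is bounded in $|\arg t|\le\pi/6$. The preceding paragraph then applies with $r^\delta\rho$, $t^{-\delta}a$, $s-\delta$ and $n-\delta$ in place of $\rho$, $a$, $s$ and $n$, and gives the same conclusion.

In both cases Lemma \ref{heat} yields \eqref{gauss} for almost every $x_0\in E_{s,q}$. Given $A>0$, let $V(\tau)$ be the function in \eqref{gauss} with $\theta=1/(8A^2)$. By \eqref{subord},
$$
y^{n-s}N_A(Q(\partial)u)(x_0,y)\le C\int_0^\infty\Big(\frac{y^2}{\tau}\Big)^{b+1/2}e^{-y^2/8\tau}\,V(\tau)\,\frac{d\tau}{\tau}.
$$
Hence $Q(\partial)u\in\cN^q_{n-s}(x_0)$, again by Young's inequality.

Now let $P$ run over an orthonormal basis $\{P_j\}$ of $\cH_k$, with associated polynomials $Q_j$. Since $\sum_jP_j(w)^2=(\dim\cH_k)|w|^{2k}$ and $\cL u=-\partial_y^2u$, we have
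\begin{equation}\label{elliptic}
\sum_jP_j(\partial)Q_j(\partial)u=\pm(\dim\cH_k)\,\partial_y^{n+k}u.
\end{equation}
Let $g$ be a derivative of $u$ of order $l>s$. By \eqref{elliptic} and part $a)$ of Lemma \ref{cones}, $\partial_y^{n+k}g\in\cN^q_{n+k+l-s}(x_0)$. All the derivatives of $u$ tend to zero as $y\to\infty$, so $n+k$ applications of part $b)$ give $g\in\cN^q_{l-s}(x_0)$. This is \eqref{NT}.
\end{proof}

\section{Differentiability and oscillation. Connection to Bloch functions (Proof of Theorems \ref{diff} and \ref{osc})}\label{sect4}

Both theorems follow from a comparison with a harmonic function which satisfies a Bloch estimate in cones. For $P\in\cH_k$, with $n$ and $Q$ as in Section \ref{sect2}, define
$$
F_P(x,y):=\int_0^\infty Q(\partial)u(x,y+t)\,t^{n-s-1}\,dt.
$$
Since $|\nabla^lu|\le C_ly^{-l-d}$, the function $F_P$ is harmonic in $\R^{d+1}_+$, and it tends to zero with all its derivatives as $y\to\infty$. If $s$ is an integer, integration by parts gives
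\begin{equation}\label{primitive}
\partial_y^{n-s}F_P=(-1)^{n-s}(n-s-1)!\,Q(\partial)u.
\end{equation}
We call $k$ {\it resonant} if $s-k$ is a nonnegative even integer. In that case
$$
\widetilde\rho_Y(s)=\int_{\R^d}|w|^{s-k}Y(w)\,d\sigma(w),\qquad Y\in\cH_k,
$$
is a linear combination of moments of order $s$. In this section the terms $O(1)$ are bounded in $0<\eps<1$, with bounds that may depend on $x$.

\begin{lem}\label{compar}
Let $(f,\sigma)$ be admissible and $P,Y\in\cH_k$. For almost every $x\in E_{s,\infty}$:
\begin{itemize}
\item[$a)$] $y|\nabla F_P|$ is bounded in every cone with vertex $x$.
\item[$b)$] If $k$ is resonant and $\widetilde\rho_Y(s)\ne0$, then $F_P(x,\eps)=O(1)$.
\item[$c)$] In all other cases there is a real constant $c$, independent of $x$, such that
$$
\int_\eps^1\frac{\Delta^{P,Y}f(x,h)}{h^s}\,\frac{dh}{h}=cF_P(x,\eps)+O(1).
$$
\end{itemize}
\end{lem}

\begin{proof}
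By Theorem \ref{main} we may assume that \eqref{NT} holds at $x$ with $q=\infty$, and also that $\cM f(x)<\infty$. In any cone with vertex $x$,
$$
|\nabla F_P(x',y)|\le C\int_0^\infty(y+t)^{s-n-1}t^{n-s-1}\,dt\le\frac Cy,
$$
which is $a)$. Put $a_1(t):=t^{n-s}Q(\partial)u(x,t)$ and $a_2(t):=t^{-s}\Delta^{P,Y}f(x,t)$. Both functions are essentially bounded on $(0,1)$ and belong to $L^1_*$ on $(1,\infty)$. Write $I_j(\eps):=\int_\eps^1a_j(t)\,dt/t$. Then
\begin{equation}\label{FI}
F_P(x,\eps)=\int_\eps^\infty a_1(t)\Big(1-\frac\eps t\Big)^{n-s-1}\frac{dt}{t}=I_1(\eps)+O(1).
\end{equation}
The integrals of $a_j\,dt/t$ over $(\eps r,r)$ and over $(\eps,1)$ differ by at most $C(1+|\log r|)$. Hence, for any measure $\mu$ with $\int(1+|\log r|)\,d|\mu|<\infty$,
\begin{equation}\label{average}
\int_\eps^1\mu\star a_j(t)\,\frac{dt}{t}=\widetilde\mu(0)I_j(\eps)+O(1).
\end{equation}
The identity \eqref{conv} for the Poisson kernel reads $\mu_1\star a_1=\mu_2\star a_2$, where $d\mu_1=r^sd\rho_Y$ and $d\mu_2=r^s\gamma(r)\,dr/r$. By \eqref{average},
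\begin{equation}\label{key}
\widetilde\rho_Y(s)I_1(\eps)=\widetilde\gamma(s)I_2(\eps)+O(1).
\end{equation}
According to part $c)$ of Lemma \ref{radial}, $\widetilde\gamma(s)=0$ exactly when $k$ is resonant. So \eqref{FI} and \eqref{key} prove $b)$, and they prove $c)$ when $k$ is not resonant.

It remains to consider the case $\widetilde\rho_Y(s)=\widetilde\gamma(s)=0$. Integrating the identity $\mu_1\star a_1=\mu_2\star a_2$ over $(t,\infty)$ against $dt/t$, we obtain $\mu_1'\star a_1=\mu_2'\star a_2$, where $d\mu_j':=\mu_j((0,r])\,dr/r$. Since $\mu_j$ has total mass zero, $\mu_j((0,r])$ decays like a power at $0$ and at $\infty$. The total masses of $\mu_1'$ and $\mu_2'$ are $-\widetilde\rho_Y{}'(s)$ and $-\widetilde\gamma\,'(s)$. Thus \eqref{average} gives
$$
\widetilde\rho_Y{}'(s)I_1(\eps)=\widetilde\gamma\,'(s)I_2(\eps)+O(1).
$$
The zero of $\widetilde\gamma$ at $s$ is simple, and $c)$ follows.
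\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
In case $b)$, let $g$ be a derivative of $u$ of order $s$. By Theorem \ref{main} with $q=2$ and $l=s+1$,
$$
Sg(x,0)^2\le C\int_0^1\big(yN_2(\nabla^{s+1}u)(x,y)\big)^2\,\frac{dy}{y}<\infty
$$
for almost every $x\in E$. Part $a)$ of Lemma \ref{known} gives the nontangential limits.

In case $a)$, recall that every homogeneous polynomial of degree $s$ is a sum of terms $|w|^{s-k}Y(w)$, with $k$ resonant and $Y\in\cH_k$. So we can choose such $k$ and $Y$ with $\widetilde\rho_Y(s)\ne0$. Let $\{P_j\}$ be an orthonormal basis of $\cH_k$. By parts $a)$ and $b)$ of Lemma \ref{compar}, the functions $F_{P_j}$ are bounded in truncated cones at almost every point of $E$. Hence they have nontangential limits almost everywhere on $E$. From \eqref{elliptic}, \eqref{primitive} and the decay as $y\to\infty$ we get
$$
\partial_y^{s+k}u=c\sum_jP_j(\partial)F_{P_j}
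$$
for a constant $c$. Apply $\partial_x^\beta$ to this identity, where $\beta$ is a multiindex with $|\beta|=s$. Part $b)$ of Lemma \ref{known} shows that $\partial_x^\beta u$ has nontangential limits almost everywhere on $E$. The same then holds for $g=\partial_y\partial_x^\beta u$ with $|\beta|=s-1$, because $\partial_yg=-\sum_i\partial_{x_i}(\partial_{x_i}\partial_x^\beta u)$. By Laplace's equation, every derivative of $u$ of order $s$ is a linear combination of derivatives of these two types.

Finally, let $E'$ be a bounded measurable subset of $E$. There is a compact set $K\subset E'$, with $|E'\setminus K|$ as small as we wish, such that $\nabla^su$ is bounded in the Lipschitz domain $\{y>\dist(x,K)\}$. Integrating vertically from $y=1$, we see that the derivatives of lower order are also bounded there. By Stein's extension theorem (\cite[Chapter VI]{S}), $u$ agrees in this domain with a function in $W^{s,\infty}(\R^{d+1})$. The restriction of this function to $y=0$ has Lipschitz derivatives of order $s-1$ and equals $f$ almost everywhere on $K$. By Whitney's theorem (\cite{W}), it agrees with a $C^s$ function outside a set of arbitrarily small measure.
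\end{proof}

\begin{proof}[Proof of Corollary \ref{fatou}]
We may assume that $T$ is real. If $m$ is large, the convolution of $T$ with the fundamental solution of $\cL^m$ is continuous, and it is smooth off the support of $T$. Multiply it by a cutoff function equal to $1$ near a closed ball $B$ that contains this support. We obtain $f\in C_c(\R^d)$ with $T=\cL^mf+\psi$, where $\psi\in C_c^\infty(\R^d)$ vanishes on $B$. Let $d\sigma:=\cL^m\varphi(w)\,dw$. This measure is radial and not zero, and $(f,\sigma)$ is admissible. For $x$ in a given bounded set, and $B$ large enough,
$$
\varphi_h*T(x)=h^{-2m}\Delta_\sigma f(x,h),\qquad0<h<1.
$$
Moreover $\int|w|^{2m}d\sigma$ is a nonzero multiple of $\int\varphi$. The Poisson integral of $T$ is the sum of $\cL^mu$ and the Poisson integral of $\psi$. So both statements follow from Theorem \ref{diff} with $s=2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
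If $\sigma$ is radial, then $\Delta_\sigma f=\Delta^{P,Y}f$ with $P=Y=1$. If $d=1$, then $\Delta_\sigma f$ is the sum of its even and odd parts in $h$. These are the functions $\Delta^{P,Y}f$ with $P=Y=1$ and with $P(w)=Y(w)=w$. The hypothesis on the moments excludes case $b)$ of Lemma \ref{compar}. Hence there is a real harmonic function $F$, which is a linear combination of at most two functions $F_P$, such that for almost every $x\in E_{s,\infty}$
\begin{equation}\label{final}
\Theta^\sigma_\eps f(x)=F(x,\eps)+O(1)
\end{equation}
and $y|\nabla F|$ is bounded in every cone with vertex $x$. At such a point $SF(x,\eps)^2\le C(x)\log(1/\eps)$. Statement $a)$ now follows from part $c)$ of Lemma \ref{known} where $SF(x,0)=\infty$, and from part $a)$ of that lemma where $SF(x,0)<\infty$.

If $\Theta^\sigma_\eps f(x)$ is bounded below, then \eqref{final} and the gradient estimate show that $F$ is bounded below in a truncated cone with vertex $x$. At almost every such point $F$ has a finite nontangential limit, and so $\Theta^\sigma_\eps f(x)$ is bounded. The same argument applies to $-F$, which proves $b)$.

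If $s$ is an integer, \eqref{primitive} expresses $\partial_y^{n-s}F_P$ as a sum of terms $R_\beta(\partial)\partial_x^\beta u$, with $|\beta|=s$ and $R_\beta$ homogeneous of degree $n-s$. By part $b)$ of Lemma \ref{known}, $F$ has a finite nontangential limit at almost every point where $f$ has $s$ derivatives in the harmonic sense. Together with \eqref{final}, this proves $c)$.
\end{proof}

\end{document}
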